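# Positive Envelopes for Agents with Complements and Substitutes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study monotone valuations of rank $r$: those described by a hypergraph whose hyperedges contain at most $r$ items and have weights of either sign. Feige et al. [13] conjectured that every such valuation lies in level $O(r^2)$ of the Maximum over Positive Hypergraphs (MPH) hierarchy. We refute the conjecture in its first open case. There are valuations of rank 3 on $m$ items that require level $\Omega(\log m/\log\log m)$, even if an approximation factor of $m^{\Omega(1)}$ is allowed. This is tight up to a $\log\log m$ factor, since we show that level $O(r^3\log m)$ always suffices. For symmetric valuations we determine the level exactly, confirming a second conjecture of [13]. Finally, we show that the welfare guarantees predicted by the false conjecture are true. Simultaneous first-price auctions have price of anarchy at most $\pi^2r^2$, and the same factor is achievable in polynomial time with demand queries. The algorithmic bound is optimal up to polylogarithmic factors in $r$. Our upper bounds can be phrased in terms of pointwise approximation, with a base class of single-minded agents who tolerate small losses.

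## 1 Introduction

A natural way to bid in a combinatorial auction is to state a value for each item, together with a correction for each small group of items that interact. A positive correction expresses complementarity, and a negative one expresses substitution. If the groups have size at most $r$, the valuation is said to have *rank* $r$. Such valuations are also called $r$-wise dependent [8] or $r$-additive [7]. They are the monotone set functions given by polynomials of degree at most $r$.

Much is known when all corrections are nonnegative. Abraham et al. [1] gave a $k$-approximation to the optimal welfare for positive hypergraph valuations of rank $k$ (PH-$k$). Feige et al. [13] considered the class MPH-$k$ of maxima of PH-$k$ valuations. For this class they obtained a $(k+1)$-approximation with demand queries, and a price of anarchy (PoA) of at most $2k$ for simultaneous first-price auctions.

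Taking a maximum is itself a way to express substitution, so one may ask whether it can replace negative weights. Feige et al. showed that it can for rank 2: every monotone valuation of rank 2 is in MPH-2. They conjectured that in general the replacement costs a quadratic increase in the size of the hyperedges.

**Conjecture** (Feige et al. [13]): Every monotone valuation of rank $r$ is in MPH-$O(r^2)$.

They proved the conjecture for symmetric valuations. For general valuations of rank $r\ge3$, we know of no earlier nontrivial upper bound on the level, and of no welfare guarantee that depends on $r$ alone.

Our main result is that the conjecture is false, and that no function of $r$ can take the place of $O(r^2)$. The necessary dependence on the number of items is essentially logarithmic.

**Theorem:** For every sufficiently large $m$ there is a monotone valuation of rank 3 on $m$ items that no MPH-$k$ valuation with $k\le\frac{\log m}{400\log\log m}$ approximates within a factor smaller than $m^{1/100}$. On the other hand, every monotone valuation of rank $r$ is in MPH-$O(r^3\log m)$.

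For symmetric valuations, Feige et al. conjectured an exact value of the level on the basis of computations, and proved it for ranks 3 and 4. We prove it for all ranks.

**Theorem:** Every symmetric monotone valuation of rank $r$ is in MPH-$k$ for $k=\lceil r/2\rceil\lceil (r+1)/2\rceil$, and no smaller $k$ suffices for all of them.

The general conjecture would have given an $O(r^2)$ approximation ratio and an $O(r^2)$ price of anarchy. We establish both without it.

**Theorem:** When agents have monotone valuations of rank $r$, simultaneous first-price auctions have price of anarchy at most $\pi^2r^2$. The optimal welfare can be approximated within the same factor in polynomial time with demand queries. For large $r$, approximating it within $cr^2/\log^4r$ is NP-hard, for an absolute constant $c>0$.

Our upper bounds resemble the approach to complements of Feldman, Friedler, Morgenstern and Reiner [14]. They fix a valuation and one bundle, and find a very simple valuation that lies below the given one everywhere and is close to it at that bundle. Guarantees for the simple class then pass to the general class. Their simple valuations are sums of small, disjoint, single-minded blocks. Our counterexample shows that for rank 3 neither these nor any other positive combination of blocks of bounded size will do. We use instead a single block of unbounded size, whose value falls linearly as items are removed. Such a valuation gives the welfare guarantees directly, and sampling from it gives a positive hypergraph of logarithmic rank.

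The counterexample needs a different argument. We take a positive 3-uniform hypergraph on a very large set and keep only its low-order Fourier coefficients. We then restrict it to a random sample of the points. The sample is large enough that the truncated polynomial stays almost monotone and almost vanishes on a family of independent sets. It is also small enough that every $k$ sampled points lie together in one of those sets. No hyperedge of size $k$ can then carry appreciable weight.

### 1.1 Related work

Conitzer et al. [8] and Chevaleyre et al. [7] studied valuations of bounded rank as a bidding language, and showed that exact winner determination is NP-hard already for rank 2. The work closest to ours is [13], discussed above.

Pointwise approximation was introduced by Devanur et al. [10] for complement-free valuations. Feldman et al. [14] extended it to maxima of positive hypergraphs in which each item has few neighbors, in order to analyze the single-bid auction. Approximation of one class by another at all bundles simultaneously was studied for submodular functions by Devanur et al. [9]. Our results parallel those for subadditive valuations. These can be a logarithmic factor away from MPH-1, yet that loss can be avoided for simultaneous auctions [15] and reduced for posted prices [12]. The inequalities defining our base class are of the same kind as those defining balanced prices [11].

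The proof of Lemma 3.2 comes from query complexity. Nisan and Szegedy [19] bounded block sensitivity by the square of the degree, and Kulkarni and Tal [17] treated its fractional version. We use the composition argument that Anshu, Ben-David and Kundu [3] gave for the fractional version, and write it out for real-valued functions. Lovett and Zhang [18] studied fractional certificates of bounded polynomials. The polynomial inequality behind our result for symmetric valuations is classical, and goes back to Lukács and Bernstein.

In the counterexample, the truncation of a density to low degree resembles pseudo-calibration [4]. The proof of Lemma 3.7 is a minimax argument of the type used for dense model theorems [16, 20].

**Organization of the paper** Section 2 contains definitions and the classical facts we use. Section 3 locates the valuations of rank $r$ in the MPH hierarchy, with the symmetric case in Section 3.1 and the counterexample in Section 3.2. Section 4 treats welfare and the price of anarchy. Section 5 lists what remains open.

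## 2 Preliminaries

There are $n$ agents and a set $[m]$ of items, with $m\ge2$. A *valuation* is a function $v:2^{[m]}\to\mathbb R_+$ with $v(\emptyset)=0$ and $v(S)\le v(T)$ whenever $S\subseteq T$. Thus all valuations in this paper are monotone. We write OPT for the maximum of $\sum_iv_i(X_i)$ over disjoint bundles $X_1,\dots,X_n$. For a vector $w$ indexed by items, $w(S)=\sum_{j\in S}w_j$. The symbol $\log$ denotes the logarithm to base 2.

**Auctions and smoothness.** In a *simultaneous first-price auction* each agent places a nonnegative bid on each item. Every item goes to a highest bidder, who pays her bid. Agent $i$'s utility $u_i$ is her value minus her total payment $P_i$. The price of anarchy is the worst ratio between the expected optimal welfare and the expected welfare at equilibrium.

**Definition 1** *(Syrgkanis and Tardos [21]) A mechanism is $(\lambda,\mu)$-smooth for a class of valuations if every profile from the class has deviations $b_1^*,\dots,b_n^*$ that satisfy, for all bid profiles $\mathbf b$,*
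$$\sum_iu_i(b_i^*,\mathbf b_{-i})\ge\lambda\cdot\mathrm{OPT}-\mu\sum_iP_i(\mathbf b).$$

**Theorem 2.1** *[21] Suppose a mechanism is $(\lambda,\mu)$-smooth and each agent can secure nonnegative utility. Then its price of anarchy is at most $\max\{1,\mu\}/\lambda$, both for coarse correlated equilibria and for Bayes-Nash equilibria with independent valuations.*

### 2.1 Classes of valuations

Every valuation can be written uniquely as $v(S)=\sum_{e\subseteq S}h(e)$, where
$$h(e)=\sum_{E\subseteq e}(-1)^{|e\setminus E|}v(E).\tag{1}$$
We say that $v$ has *rank* $r$ if $h(e)=0$ whenever $|e|>r$. Equivalently, $v(S)$ is a polynomial of degree at most $r$ in the indicator vector $\mathbf 1_S$. A valuation is *symmetric* if $v(S)$ depends only on $|S|$.

**Definition 2** *[1, 13] The class PH-$k$ consists of the valuations of rank $k$ with $h\ge0$. The class MPH-$k$ consists of the pointwise maxima of PH-$k$ valuations.*

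**Definition 3** *A valuation $g$ is an* envelope *of $v$ at $X$ if $g(X)=v(X)$ and $g(S)\le v(S)$ for all $S$.*

In the terminology of [10, 14], having an envelope from some class at every $X$ means being pointwise 1-approximated by that class. A valuation is in MPH-$k$ if and only if it has a PH-$k$ envelope at every $X$.

### 2.2 Facts about polynomials

**Fact 2.2** *(Markov's inequality; see [19]) If a real polynomial $P$ of degree at most $D$ maps $[0,1]$ into $[0,1]$, then $|P'(t)|\le D^2$ on $[0,1]$.*

A *quadrature rule* is a finite set of nodes in $[0,1]$ with positive weights. It is *exact for degree $D$* if $\int_0^1p$ equals the weighted sum of the values of $p$ at the nodes, for every polynomial $p$ of degree at most $D$.

**Fact 2.3** *([2, Section 25.4] and [22, Theorem 6.21.2], rescaled to $[0,1]$) The following rules exist for every $s\ge1$.*

*(a) The Radau rule has $s$ nodes and is exact for degree $2s-2$. The point $1$ is a node, of weight $1/s^2$.*

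*(b) The Lobatto rule has $s+1$ nodes and is exact for degree $2s-1$. The points $0$ and $1$ are nodes, each of weight $1/(s(s+1))$.*

*(c) The Gauss rule has $s$ nodes and is exact for degree $2s-1$. Its largest node is at least $1-\pi^2/(2s+1)^2$.*

## 3 Valuations of Bounded Rank in the MPH Hierarchy

Let $K(r,m)$ be the least $k$ such that MPH-$k$ contains all valuations of rank $r$ on $m$ items. This section proves the following theorem.

**Theorem 3.1** *We have $K(r,m)=O(r^3\log m)$. For $r\ge3$ and all sufficiently large $m$, we have $K(r,m)>\frac{\log m}{400\log\log m}$.*

The lower bound follows from Theorem 3.5. The upper bound takes two steps. Lemma 3.2 finds an envelope in a simple class, and Lemma 3.3 turns it into a positive hypergraph. The simple class is the following.

**Definition 4** *(Tolerant single-minded valuations) A valuation $g$ is $\rho$-tolerant if there are a bundle $X$, a value $V\ge0$ and penalties $w\in\mathbb R_+^X$ with $V\le w(X)\le\rho V$, such that*
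$$g(S)=\max\{0,\;V-w(X\setminus S)\}.$$

Additive valuations are 1-tolerant. An agent who is single-minded for $d$ items is $d$-tolerant, with every penalty equal to $V$. From now on we fix
$$\rho=\frac{\pi^2r^2}{4}.$$

**Lemma 3.2** *A valuation $v$ of rank $r$ has a $\rho$-tolerant envelope at every bundle $X$. Specifically, there is $w\in\mathbb R_+^X$ such that*
$$w(X)\le\rho\,v(X)\qquad\text{and}\qquad v(X\setminus Z)\ge v(X)-w(Z)\quad\text{for all }Z\subseteq X.\tag{2}$$

*proof.* It suffices to prove (2). Indeed, $Z=X$ gives $w(X)\ge v(X)$, and $Z=X\setminus S$ gives $v(S)\ge v(S\cap X)\ge v(X)-w(X\setminus S)$.

If $v(X)=0$, take $w=0$. Otherwise scale so that $v(X)=1$, and let $L(Z)=1-v(X\setminus Z)$ be the loss from removing $Z$. Extend $L$ to the multilinear polynomial
$$L(z)=1-\sum_{e\subseteq X}h(e)\prod_{j\in e}(1-z_j).$$
It has degree at most $r$. It maps $[0,1]^X$ into $[0,1]$, because its values there are averages of its values at the vertices.

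By linear programming duality, the least $w(X)$ subject to $w\ge0$ and $w(Z)\ge L(Z)$ for all $Z$ is
$$W=\max\Big\{\sum_{\emptyset\ne Z\subseteq X}\lambda_ZL(Z)\;:\;\lambda\ge0,\ \sum_{Z\ni j}\lambda_Z\le1\text{ for all }j\in X\Big\}.$$
The feasible region is a rational polytope, so some optimal $\lambda$ is rational. Let $N$ be a common denominator of its entries, which we may take arbitrarily large. Form a list $Z_1,\dots,Z_M$ in which each $Z$ appears $N\lambda_Z$ times. Every item lies in at most $N$ members of the list, and $\sum_aL(Z_a)=NW$.

Let $D=\lceil\frac\pi2\sqrt N\rceil$, let $T_D$ be the Chebyshev polynomial defined by $T_D(\cos\theta)=\cos D\theta$, and put
$$\psi(s)=\frac{1-T_D\big(1-(1-\cos\frac\pi D)\,s\big)}2.$$
Then $\psi(0)=0$ and $\psi(1)=1$. Since $1-\cos\frac\pi D\le\frac{\pi^2}{2D^2}\le\frac2N$, the argument of $T_D$ lies in $[-1,1]$ for $s\in[0,N]$. Hence $\psi$ maps $[0,N]$ into $[0,1]$.

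For $y\in\{0,1\}^M$ define $z(y)\in[0,1]^X$ by $z_j(y)=\psi(\sum_{a:\,j\in Z_a}y_a)$. Let $P(t)=\mathbb E[L(z(y))]$, where the $y_a$ are independent and each equals 1 with probability $t$. The expression $L(z(y))$ has total degree at most $rD$ in $y$, so $P$ is a polynomial of degree at most $rD$. It maps $[0,1]$ into $[0,1]$. Moreover, $L(z(y))$ equals $0$ at $y=0$ and equals $L(Z_a)$ at the $a$-th unit vector. By Fact 2.2,
$$NW=\sum_aL(Z_a)=P'(0)\le r^2D^2.$$
Dividing by $N$ and letting $N\to\infty$ gives $W\le\pi^2r^2/4$. □

Items sampled in proportion to their penalties are unlikely to fall all inside a set of low value. For an envelope, this probability must be at most the value of the set, however small that value is. We arrange this by adding one fixed small set to the sample.

**Lemma 3.3** *A valuation of rank $r$ is in MPH-$k$ for $k=r+\lceil2\rho r\ln(2m+1)\rceil$.*

*proof.* Fix $X$. If $v(X)=0$, the zero valuation is an envelope. Otherwise scale so that $v(X)=1$. By (1) and monotonicity, $|h(e)|\le2^{|e|}v(e)$. Also $\sum_{e:|e|\le r}2^{|e|}\le(2m+1)^r$. Since $\sum_{e\subseteq X}h(e)=1$, there is a set $E\subseteq X$ with $|E|\le r$ and
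$$v(E)\ge\theta:=(2m+1)^{-r}.$$

Take $w$ from Lemma 3.2 and let $s=\lceil2\rho\ln(1/\theta)\rceil$. Let $T$ consist of $E$ and $s$ independent items of $X$, each drawn with probability proportional to $w$. Define $g(S)=\Pr[T\subseteq S]$. This is a PH-$(r+s)$ valuation, in which hyperedge $e$ has weight $\Pr[T=e]$. It satisfies $g(X)=1$.

If $E\not\subseteq S$, then $g(S)=0\le v(S)$. Otherwise $u=v(S\cap X)$ lies in $[\theta,1]$. By (2), each drawn item falls outside $S$ with probability $w(X\setminus S)/w(X)\ge(1-u)/\rho$. By convexity of $\ln(1/u)$ on $[\theta,1]$, and since $\theta\le1/2$,
$$\ln\frac1u\le\frac{1-u}{1-\theta}\ln\frac1\theta\le\frac{s(1-u)}\rho.$$
Therefore $g(S)\le e^{-s(1-u)/\rho}\le u\le v(S)$. □

### 3.1 The exact level for symmetric valuations

For symmetric valuations the dependence on $m$ disappears. Let $k_r=\lceil r/2\rceil\lceil(r+1)/2\rceil$.

**Theorem 3.4** *Every symmetric valuation of rank $r$ is in MPH-$k_r$. For every $r$ and all sufficiently large $m$, some symmetric valuation of rank $r$ is in no lower level.*

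*proof.* Use the Radau rule if $r=2s-1$, and the Lobatto rule if $r=2s$. In both cases the rule is exact for degree $r-1$ and gives weight $1/k_r$ to the node 1. So every polynomial $p$ of degree at most $r-1$ that is nonnegative on $[0,1]$ satisfies
$$p(1)\le k_r\int_0^1p.\tag{3}$$

Write $v(S)=\varphi(|S|)$ and $k=k_r$. Fix a set of $a\ge1$ items, keep each independently with probability $t$, and let $P(t)$ be the expected value of the kept set. Then $P$ has degree at most $r$ and is nondecreasing on $[0,1]$. Furthermore $P(0)=0$, $P(1)=\varphi(a)$ and $P'(1)=a(\varphi(a)-\varphi(a-1))$. Applying (3) to $P'$ gives
$$\varphi(a-1)\ge\frac{a-k}a\,\varphi(a).$$
Thus $\varphi(a)/\binom ak$ is nonincreasing for $a\ge k$. If $|X|\ge k$, it follows that
$$g(S)=\varphi(|X|)\binom{|S\cap X|}k\Big/\binom{|X|}k$$
is a PH-$k$ envelope at $X$. If $|X|<k$, the single hyperedge $X$ with weight $v(X)$ is an envelope.

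For tightness, let $p$ have a double root at every interior node of the rule and, when $r$ is even, a simple root at 0. This specifies a polynomial of degree $r-1$ up to scale. Scale it so that $\int_0^1p=1$. It is nonnegative on $[0,1]$ and vanishes at all nodes except 1, so $p(1)=k_r$. The valuation $v(S)=\int_0^{|S|/m}p$ is symmetric and has rank $r$. If $g\in$ PH-$k'$ is an envelope at $[m]$, then
$$m\int_{1-1/m}^1p=\sum_j\big(v([m])-v([m]\setminus\{j\})\big)\le\sum_j\big(g([m])-g([m]\setminus\{j\})\big)\le k'.$$
The left side tends to $k_r$, so $k'\ge k_r$ for large $m$. □

### 3.2 Lower bound

We now disprove the conjecture.

**Theorem 3.5** *For every sufficiently large $m$ there is a valuation $v$ of rank 3 on $[m]$ with the following property. If $k\le\frac{\log m}{400\log\log m}$ and $g\in$ MPH-$k$ satisfies $g(S)\le v(S)$ for all $S$, then $g([m])\le m^{-1/100}\,v([m])$.*

We will construct $v$ together with a family of bundles of tiny total value, such that every $k$ items lie in one of the bundles. Lemma 3.6 gives the covering property, Lemma 3.7 relates bundles to functions on a larger space, and Lemma 3.8 establishes the properties of $v$.

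**Parameters.** For an integer $k$, let $Q=Q_k$ be the power of two with $2k^3\le Q<4k^3$. For large $k$ we have $Q_{k+1}\le2Q_k$, so consecutive intervals $[Q_k^{80k},Q_k^{100k}]$ overlap. Given a large $m$, we may therefore fix $k$ with
$$Q^{80k}\le m\le Q^{100k}.$$
Then $k\le\log m$, and hence $\log m\le100k\log(4\log^3m)\le400k\log\log m$. The levels of MPH are nested, so it suffices to prove the conclusion for this $k$. Put $\eta=Q^{-5k}$.

**A hypergraph on a large group.** Let $\Omega$ be the additive group of $\mathbb F_Q^3$, and let
$$B=\{(a,b,ab):a,b\in\mathbb F_Q\}.$$
The set $B$ has density $1/Q$ in $\Omega$. The characters of $\Omega$ are the maps $(a,b,c)\mapsto(-1)^{\mathrm{Tr}(\alpha a+\beta b+\gamma c)}$, where Tr is the trace to $\mathbb F_2$. Averaging first over $b$ shows that the mean of such a character on $B$ is
$$\mathbb E_a\big[(-1)^{\mathrm{Tr}(\alpha a)}\,\mathbf 1\{\beta+\gamma a=0\}\big].$$
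This is $\pm1/Q$ if $\gamma\ne0$, and it is 0 for every other nontrivial character.

Let $G=\Omega^Q$. We call the $Q$ coordinates of a point of $G$ its *blocks*. The characters $\chi_\xi:G\to\{-1,1\}$ are indexed by $\xi\in\Omega^Q$, and we write $|\xi|$ for the number of nonzero blocks of $\xi$. Let $\kappa(\xi)$ be the mean of $\chi_\xi$ on $B^Q$. By the calculation above, $|\kappa(\xi)|\le Q^{-|\xi|}$. Define $\Gamma=\{\xi:|\xi|\le5k\}$. Then
$$|\kappa(\xi)|\le\eta\ \text{ for }\xi\notin\Gamma,\qquad\text{and}\qquad\Delta:=|\Gamma|\le Q^{20k}.\tag{4}$$
The second bound holds because every $\xi\in\Gamma$ is a sum of $5k$ vectors with at most one nonzero block each, and there are at most $Q^4$ such vectors.

For $f:G\to[0,1]$ let $\hat f(\xi)=\mathbb E_x[f(x)\chi_\xi(x)]$. We have $|\hat f(\xi)|\le1$, and $\sum_\xi\hat f(\xi)^2\le1$ by Parseval's identity. Let $y\in G$ and $b\in B^Q$ be independent and uniform. Expanding in characters gives, for every $x\in G$,
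$$\sum_\xi\kappa(\xi)\hat f(\xi)^2\chi_\xi(x)=\mathbb E_{y,b}[f(y)f(x+y+b)]\ge0.\tag{5}$$
Multiplying by $f(x)$ and averaging over $x$ gives
$$\Lambda(f):=\sum_\xi\kappa(\xi)\hat f(\xi)^3=\mathbb E_{x,y,b}[f(x)f(y)f(x+y+b)].\tag{6}$$

Call $A\subseteq\Omega$ *free* if $a+a'+a''\notin B$ for all $a,a',a''\in A$, not necessarily distinct. Let $\mathcal C$ be the family of all sets $\{x\in G:x_t\in A\}$, where $t\in[Q]$ is a block and $A$ is a free set with $1\le|A|\le k$. Then $|\mathcal C|\le Q^{3k+1}$. In characteristic two, the three points in (6) sum to $b\in B^Q$. They cannot all lie in one member of $\mathcal C$, and so
$$\Lambda(f)=0\quad\text{whenever $f$ vanishes outside some }C\in\mathcal C.\tag{7}$$

**The items.** Give each item $j\in[m]$ an independent uniform label $x^j\in G$. For $C\subseteq G$ let $S_C=\{j:x^j\in C\}$. For $z\in[0,1]^m$ define the empirical Fourier coefficients
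$$u_\xi(z)=\frac1m\sum_{j=1}^mz_j\chi_\xi(x^j)\in[-1,1].$$
In the next two lemmas, $o(1)$ refers to $m\to\infty$, and hence $k\to\infty$.

**Lemma 3.6** *With probability $1-o(1)$, every set of at most $k$ items is contained in $S_C$ for some $C\in\mathcal C$.*

*proof.* It is enough to consider sets $T$ of exactly $k$ items. Fix $T$ and a block $t$. For any $j,j',j''\in T$, the sum $x^j_t+x^{j'}_t+x^{j''}_t$ is uniform in $\Omega$. This includes repeated indices, since two equal terms cancel and leave the third. The set $\{x^j_t:j\in T\}$ therefore fails to be free with probability at most $k^3/Q\le1/2$.

If this set is free for some $t$, then $T$ lies in the corresponding $S_C$. The $Q$ blocks are independent, so the probability that some $T$ fails in every block is at most
$$m^k2^{-Q}\le2^{100k^2\log(4k^3)-2k^3}=o(1).$$
□

**Lemma 3.7** *With probability $1-o(1)$ the following holds. For every $C\in\mathcal C\cup\{G\}$ and every $z\in[0,1]^m$ that vanishes outside $S_C$, there is a function $f:G\to[0,1]$ that vanishes outside $C$ and satisfies*
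$$\sum_{\xi\in\Gamma}|u_\xi(z)-\hat f(\xi)|\le\eta.\tag{8}$$

*proof.* For $c\in[-1,1]^\Gamma$ let $R_c=\sum_{\xi\in\Gamma}c_\xi\chi_\xi$ and $R_c^+=\max\{R_c,0\}$. Define
$$\mathrm{err}(C,c)=\frac1m\sum_j\mathbf 1_C(x^j)R_c^+(x^j)-\mathbb E_x[\mathbf 1_C(x)R_c^+(x)].$$
We first bound this quantity for all $C$ and $c$ at once. For a fixed pair, the summands are independent and lie in $[0,\Delta]$. By Hoeffding's inequality,
$$\Pr[\mathrm{err}(C,c)>\eta/2]\le\exp\Big(-\frac{m\eta^2}{2\Delta^2}\Big)\le\exp(-Q^{30k}/2).$$
Consider the grid of spacing $\eta/(4\Delta)$ in $[-1,1]^\Gamma$. The number of pairs $(C,c)$ with $c$ in the grid is at most
$$(|\mathcal C|+1)(9\Delta/\eta)^\Delta=\exp\big(O(kQ^{20k}\log Q)\big).$$
So with probability $1-o(1)$, all these pairs have $\mathrm{err}(C,c)\le\eta/2$. Rounding an arbitrary $c$ to the grid changes $R_c^+$ by at most $\eta/4$ at every point, and thus changes $\mathrm{err}(C,c)$ by at most $\eta/2$. On this event, $\mathrm{err}(C,c)\le\eta$ for all $C$ and $c$.

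Now fix $C$ and $z$ as in the statement. Let $f$ range over the functions $G\to[0,1]$ that vanish outside $C$. Both $f$ and $c$ range over compact convex sets, so the minimax theorem gives
$$\min_f\sum_{\xi\in\Gamma}|u_\xi(z)-\hat f(\xi)|=\min_f\max_c\sum_{\xi\in\Gamma}c_\xi\big(u_\xi(z)-\hat f(\xi)\big)=\max_c\min_f\Big(\frac1m\sum_jz_jR_c(x^j)-\mathbb E[fR_c]\Big).$$
Given $c$, let $f$ be the indicator of $\{x\in C:R_c(x)>0\}$. Then $fR_c=\mathbf 1_CR_c^+$. Also $z_jR_c(x^j)\le\mathbf 1_C(x^j)R_c^+(x^j)$ for every $j$. The inner minimum is therefore at most $\mathrm{err}(C,c)\le\eta$. □

**The valuation.** Fix labels for which the conclusions of both lemmas hold, and define
$$F(z)=\sum_{\xi\in\Gamma}\kappa(\xi)\,u_\xi(z)^3+9\eta\,u_0(z),\qquad v(S)=F(\mathbf 1_S).$$

**Lemma 3.8** *The function $v$ is a valuation of rank 3. It satisfies $v([m])\ge1$, and $v(S_C)\le13\eta$ for every $C\in\mathcal C$.*

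*proof.* Each $u_\xi$ is a linear form, so $F$ has degree at most 3 and $F(0)=0$.

We next prove monotonicity. Fix $z\in[0,1]^m$ and an item $j$, and take $f$ from Lemma 3.7 with $C=G$. We have $|a^2-b^2|\le2|a-b|$ on $[-1,1]$, and $|\kappa|\le1$. Hence
$$\sum_{\xi\in\Gamma}\kappa(\xi)u_\xi(z)^2\chi_\xi(x^j)\;\ge\;\sum_{\xi\in\Gamma}\kappa(\xi)\hat f(\xi)^2\chi_\xi(x^j)-2\eta\;\ge\;\sum_{\xi}\kappa(\xi)\hat f(\xi)^2\chi_\xi(x^j)-3\eta\;\ge\;-3\eta.$$
The three steps use, in order, inequality (8), the bound (4) with Parseval's identity, and inequality (5). Consequently
$$\frac{\partial F}{\partial z_j}(z)=\frac3m\sum_{\xi\in\Gamma}\kappa(\xi)u_\xi(z)^2\chi_\xi(x^j)+\frac{9\eta}m\ge0$$
throughout $[0,1]^m$. So $v$ is monotone, and therefore nonnegative.

To estimate values, let $z$ and $f$ be any pair satisfying (8). We have $|a^3-b^3|\le3|a-b|$ on $[-1,1]$, and $\sum_{\xi\notin\Gamma}|\kappa(\xi)||\hat f(\xi)|^3\le\eta$. It follows that
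$$\big|F(z)-9\eta\,u_0(z)-\Lambda(f)\big|\le4\eta.\tag{9}$$

For $z=\mathbf 1_{S_C}$ with $C\in\mathcal C$, Lemma 3.7 provides an $f$ that vanishes outside $C$. By (7) and (9), $v(S_C)\le4\eta+9\eta=13\eta$.

For $z=\mathbf 1_{[m]}$ we have $u_0(z)=1$, so the corresponding $f$ has mean at least $1-\eta$ by (8). Each of the three points in (6) is uniform in $G$, and $abc\ge a+b+c-2$ on $[0,1]^3$. Thus $\Lambda(f)\ge1-3\eta$, and (9) gives $v([m])\ge1-3\eta-4\eta+9\eta\ge1$. □

*proof.* [Of Theorem 3.5] Let $g\le v$ be in MPH-$k$. Replacing $g$ by a PH-$k$ valuation that attains its maximum at $[m]$, we may assume $g\in$ PH-$k$. By Lemma 3.6 each hyperedge of $g$ lies in some $S_C$, and all weights are nonnegative. By Lemma 3.8,
$$g([m])\le\sum_{C\in\mathcal C}g(S_C)\le\sum_{C\in\mathcal C}v(S_C)\le13\,Q^{3k+1}Q^{-5k}\le Q^{-k}\le m^{-1/100}\,v([m]).$$
□

Together with Lemma 3.3, this proves Theorem 3.1.

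## 4 Welfare and Simple Auctions

Combining Lemma 3.3 with the results of [13] gives guarantees of $O(r^3\log m)$. By Theorem 3.5, any argument that passes through the MPH hierarchy must lose a factor that grows with $m$. In this section we work with tolerant envelopes instead, and the dependence on $m$ vanishes.

Recall the *configuration LP*. It maximizes $\sum_{i,X}x_{i,X}v_i(X)$ over $x\ge0$, subject to $\sum_Xx_{i,X}\le1$ for each agent $i$ and $\sum_i\sum_{X\ni j}x_{i,X}\le1$ for each item $j$. Its value is at least OPT. A *demand query* presents item prices $p$ to an agent and returns a bundle maximizing $v_i(X)-p(X)$. With demand and value queries, an optimal solution of polynomial support can be found in polynomial time [5].

**Theorem 4.1** *Suppose all agents have valuations of rank $r$.*

*(a) The simultaneous first-price auction has price of anarchy at most $\pi^2r^2$, for coarse correlated equilibria and for Bayes-Nash equilibria with independent valuations.*

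*(b) The configuration LP has integrality gap at most $\pi^2r^2$. A randomized polynomial-time algorithm with demand and value queries achieves expected welfare at least $\mathrm{OPT}/(\pi^2r^2)$.*

Since $4\rho=\pi^2r^2$, part (a) follows from Lemma 4.2 and Theorem 2.1, and part (b) follows from Lemma 4.3.

**Lemma 4.2** *The simultaneous first-price auction is $(\frac12,2\rho)$-smooth for valuations of rank $r$.*

*proof.* Let $X_1,\dots,X_n$ be an optimal allocation, and let $w^i$ be the penalties given by Lemma 3.2 for $v_i$ at $X_i$. In the deviation $b_i^*$, agent $i$ bids $w^i_j/(2\rho)$ on each $j\in X_i$ and zero elsewhere.

Fix a bid profile $\mathbf b$, and let $p_j$ be its highest bid on item $j$. Let $Z\subseteq X_i$ be the set of items that agent $i$ fails to win after deviating. Every $j\in Z$ has $w^i_j\le2\rho p_j$. By (2), her value is at least $v_i(X_i)-2\rho\,p(X_i)$, and her payment is at most $w^i(X_i)/(2\rho)\le v_i(X_i)/2$. Thus
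$$u_i(b_i^*,\mathbf b_{-i})\ge\tfrac12v_i(X_i)-2\rho\,p(X_i).$$
The lemma follows by summing over $i$, because the $X_i$ are disjoint and $p([m])=\sum_iP_i(\mathbf b)$. □

**Lemma 4.3** *A feasible solution $x$ of the configuration LP can be rounded to an allocation whose expected welfare is at least a $1/(4\rho)$ fraction of the value of $x$.*

*proof.* Independently, each agent $i$ requests bundle $X$ with probability $x_{i,X}/(2\rho)$, and requests nothing with the remaining probability. She receives those of her requested items that nobody else requested.

Condition on agent $i$ requesting $X$, and take $w$ from Lemma 3.2 for $v_i$ at $X$. Each item of $X$ is requested by another agent with probability at most $1/(2\rho)$. By (2), her expected value is at least $v_i(X)-w(X)/(2\rho)\ge v_i(X)/2$. Summing over $i$ and $X$ proves the bound. The penalties appear only in the analysis, so the algorithm need not compute them. □

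### 4.1 Lower bounds

For PH-$r$ valuations an approximation ratio of $r$ is achievable [1]. We show that negative weights make the quadratic dependence necessary. Let $\alpha(H)$ denote the independence number of a graph $H$.

**Proposition 4.4** *For every graph $H$ of maximum degree at most $r^2$ there is an instance with valuations of rank $r$ in which $\alpha(H)\le\mathrm{OPT}\le21\,\alpha(H)$. For fixed $r$, the instance can be constructed, and its demand queries answered, in polynomial time.*

*proof.* Let $t_1<\dots<t_s$ be the nodes of the Gauss rule with $s=\lceil r/2\rceil$. Let $p$ be the multiple of $\prod_{a<s}(t-t_a)^2$ with $\int_0^1p=1$. Its degree is $2s-2\le r-1$. By Fact 2.3(c),
$$\int_0^1(1-t)p(t)\,dt=1-t_s<\frac{\pi^2}{r^2}.\tag{10}$$
The inequality is strict, so it survives if we perturb the roots of $p$ to make its coefficients rational.

Put $d=r^2$. Create an agent for each vertex of $H$ and an item for each edge. Let $X_i$ consist of the edges at vertex $i$, together with enough private items to make $|X_i|=d$. Define
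$$v_i(S)=\int_0^{|S\cap X_i|/d}p(t)\,dt.$$
This is a valuation of rank $r$, and a demand query is answered by sorting the prices in $X_i$. The agents of an independent set have disjoint bundles $X_i$, so $\mathrm{OPT}\ge\alpha(H)$.

Now consider any allocation, and let $\ell_i$ be the number of items of $X_i$ that agent $i$ does not receive. For real $\ell\ge0$ let $U_\ell=\{i:\ell_i\le\ell\}$. Each edge inside $U_\ell$ is missed by at least one of its endpoints, so $U_\ell$ induces at most $\ell|U_\ell|$ edges. By Turán's theorem, $|U_\ell|\le(2\ell+1)\alpha(H)$. Using (10), the welfare is
$$\int_0^1p(t)\,|U_{d(1-t)}|\,dt\le\alpha(H)\Big(1+2d\int_0^1(1-t)p(t)\,dt\Big)\le(1+2\pi^2)\,\alpha(H)\le21\,\alpha(H).$$
□

**Corollary 4.5** *For valuations of rank $r$, the integrality gap of the configuration LP is at least $r^2/42$. There is a constant $c>0$ such that, for every sufficiently large $r$, approximating OPT within $cr^2/\log^4r$ is NP-hard, even for valuations whose demand queries can be answered in polynomial time.*

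*proof.* Take $H$ to be the complete graph on $r^2+1$ vertices. Then $\mathrm{OPT}\le21$, while $x_{i,X_i}=1/2$ is a feasible solution of value $(r^2+1)/2$.

Chan [6] proved that, for all sufficiently large $d$, it is NP-hard to approximate the independence number of graphs of maximum degree $d$ within a factor $\Omega(d/\log^4d)$. Apply this with $d=r^2$ and use Proposition 4.4. □

## 5 Discussion

We have shown that a maximum over small positive hyperedges cannot simulate negative hyperedges, even at rank 3. The obstruction lies in bundles of extremely small value, which an envelope must respect but a welfare guarantee can ignore. This explains why the conjecture of [13] fails while its consequences for auctions hold.

Three questions remain. For fixed $r\ge3$, our bounds on $K(r,m)$ differ by a factor of $\log\log m$, and we do not know which of them is tight. The lower bounds of Section 4.1 concern algorithms and the configuration LP, and we have not shown that the price of anarchy is $\Omega(r^2)$. Finally, our algorithm relies on demand queries. We do not know whether a constant approximation for valuations of rank 3 can be computed in polynomial time from the hyperedge weights alone.
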